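\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\HoLB}{\mathcal{H}olieb}
\newcommand{\LB}{\mathcal{L}ieb}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\lk}{{l+1\uparrow k+1}}

\begin{document}
\sloppy

\title{Minimal resolutions of multi-oriented props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov introduced props whose graphs carry $k+1$ directions on every edge, and studied minimal resolutions in genus zero, that is, for multi-oriented operads. We prove a resolution theorem in all genera: the $(k+1)$-oriented prop of homotopy Lie bialgebras is a minimal resolution of the $(k+1)$-oriented prop of Lie bialgebras, for every $k$ and all degree shifts. This remains true when wheels are allowed in some of the directions, and it fails exactly when they are allowed in all of them.

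\smallskip

The theorem follows from a criterion which also applies to infinitesimal bialgebras and to every Koszul operad whose universal enveloping algebras have the Poincar\'e--Birkhoff--Witt property. Koszulness alone is not enough: we determine exactly which binary quadratic monomial operads admit such multi-oriented resolutions.
\end{abstract}

\maketitle

{\Large
\section{\bf Introduction}
}

\subsection{What does the multi-oriented prop of homotopy Lie bialgebras resolve?}
In a multi-oriented prop, as defined by Merkulov in \cite{Me1}, compositions are indexed by graphs with $k+1$ directions on each edge. None of these directions may form a closed directed path, or \emph{wheel}. The central example is the dg prop $\HoLB_{c,d}^{(k+1)\text{-or}}$ of multi-oriented homotopy Lie bialgebras. For $k+1=c+d-1$ its genus completion carries a homotopy non-trivial action of the Grothendieck--Teichm\"uller group; this follows from theorems of \v Zivkovi\'c \cite{Z} and Andersson, surveyed in \cite[\S 5]{Me1}.

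This dg prop has a quadratic quotient $\LB_{c,d}^{(k+1)\text{-or}}$, generated by the trivalent corollas. For $k=0$ the quotient map is a quasi-isomorphism by the theorem of Kontsevich and Markl--Voronov \cite{MaVo} (see also \cite{Va}). For $k\geq 1$ the resolution theorems of \cite{Me1} concern the operads of Lie and associative algebras. They involve only trees, on which the prohibition of wheels has no effect.

We settle the question in all genera. Following \cite{Me1}, the superscript $\lk$ means that edges have $k+1$ directions and that wheels are forbidden in the first $l+1$ of them. Thus $l=k$ is the multi-oriented case and $l=-1$ is the wheeled case.

\subsubsection{\bf Main Theorem}\label{main}
{\em Let $c,d\in\Z$, $k\geq 0$ and $-1\leq l\leq k$. The projection
$$
\HoLB_{c,d}^{\lk}\lon \LB_{c,d}^{\lk}
$$
is a quasi-isomorphism if and only if $l\geq 0$. In particular, $\HoLB_{c,d}^{(k+1)\text{-}\mathrm{or}}$ is a minimal resolution of $\LB_{c,d}^{(k+1)\text{-}\mathrm{or}}$.}

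\medskip

The theorem of \cite{Me1} on Lie algebras is the part of this statement with genus zero and one output in the basic direction. The differential preserves the genus, so the statement passes to genus completions. The action mentioned above is therefore an action up to homotopy on the completed quadratic prop.

\subsection{From Lie bialgebras to other operads and props}
Extra directions can be added to any quadratic operad $\cP$ with generators of arity at least two, and to its Koszul model $\cP_\infty$. One obtains a map $\cP_\infty^{(k+1)}\to\cP^{(k+1)}$. It is natural to hope that this is a quasi-isomorphism whenever $\cP$ is Koszul. We show that this is false, and we prove the following results.
\begin{itemize}
\item[(a)] Theorem \ref{criterion} gives a sufficient condition for operads and props. It involves only linear graphs and makes no reference to the extra directions, yet it gives resolutions for all $k$ and in all genera.
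\item[(b)] The condition holds for every Koszul operad whose universal enveloping algebras have the PBW property, for example $\Lie$, $\Ass$ and $\Com$. It also holds for the props of Lie bialgebras and of infinitesimal bialgebras (Corollaries \ref{operads} and \ref{bialgebras}).
\item[(c)] Let $\cP$ be binary, and suppose that $\cP^!$ has a quadratic Gr\"obner basis. It then suffices that no normal monomial has a vertex adjacent to three other vertices. For monomial relations this is also necessary, for each $k\geq1$ (Theorem \ref{tripods}).
\end{itemize}
We do not know a necessary and sufficient condition for an arbitrary Koszul operad.

\subsection{Earlier work and the idea of the proof}
Besides \cite{Me1} and \cite{MaVo}, the closest works are three papers by Khoroshkin. In \cite{Kh3} he starts with a cyclic operad having a quadratic Gr\"obner basis with caterpillar normal forms, and proves that the dioperads obtained by declaring legs to be inputs or outputs are Koszul. This corresponds to one added direction in genus zero, and the sufficiency in (c) is a version of it for any number of directions. In \cite{Kh1,Kh2} he studies operads and ordinary properads through the twisted associative algebras of operations with one marked input and one marked output. We borrow this idea. Our hypothesis differs from that of \cite{Kh2}, and we make no claim about the properad of quadratic Poisson structures treated there.

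Our proof starts with Kontsevich's filtration by the number of directed paths \cite{MaVo}. For ordinary props the associated graded complex splits into tensor products over vertices, and the problem becomes local. For multi-oriented props this fails, because the absence of wheels in the extra directions is a global condition.

The new ingredient is Proposition \ref{free}. We view the span of the admissible orientations of a graph as a functor of edge contractions. This functor is \emph{free}, provided that the edges being contracted form a forest which leaves a half-edge untouched at every vertex. Tensor products of such functors are again free, so all the extra directions are handled at once. The proposition rests on a linear version of the classical deletion--contraction recursion for bipolar orientations, which are counted by Crapo's beta invariant \cite{GZ}.

\subsection{Structure of the paper}
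In \S 2 we describe multi-oriented extensions of dg props as graph complexes with coefficients. In \S 3 we prove the freeness property of these coefficients, and in \S 4 we deduce the general criterion. In \S 5 we apply it to classical operads and props and prove (c). In \S 6 we treat the wheeled case, which completes the proof of the Main Theorem.

We work over a field $\K$ of characteristic zero. Graphs are finite and may have legs; the word \emph{edge} always means an internal edge.

\bigskip

{\Large
\section{\bf Multi-oriented extensions of dg props}
}

\subsection{Props of tree type}
Let $\cQ$ be a dg free prop generated by an $\bS$-bimodule $E=\{E(m,n)\}$, where $m$ counts outputs and $n$ counts inputs. We say that $\cQ$ is of \emph{tree type} if the following hold:
\begin{itemize}
\item[(i)] $E(m,n)=0$ unless $m,n\geq1$ and $m+n\geq3$;
\item[(ii)] the differential $\delta$ sends each generator to a linear combination of graphs with two vertices joined by exactly one edge;
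\item[(iii)] $E$ has an additional grading by non-negative integers, called the \emph{excess}, and $\delta$ lowers the excess by one.
\end{itemize}
The excess of a decorated graph is the sum of the excesses of its vertices. The symbol $H_i$ always denotes the part of the cohomology of excess $i$.

The prop $\HoLB_{c,d}$ is of tree type. Here $E(m,n)$ is spanned by one corolla, of degree $1+c(1-m)+d(1-n)$ and excess $m+n-3$. Its differential is the sum of all two-vertex trees allowed by (i), each with coefficient $\pm1$; see \cite{MW} or \cite[\S 3]{Me1}.

Another example is the prop generated by the cobar construction $\cP_\infty$ of the Koszul dual cooperad of a quadratic operad $\cP$ \cite{LV}. All quadratic operads below are finitely generated in arities at least two. A generator of $\cP_\infty$ of weight $w$ has excess $w-1$.

\subsection{Admissible orientations}
Let $G$ be a graph in which each leg is declared incoming or outgoing. An \emph{orientation} of $G$ is a choice of direction on each edge. A vertex is a \emph{source} if it has no incoming half-edge, and a \emph{sink} if it has no outgoing half-edge.

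We use two variants of admissibility. In the \emph{unrestricted} variant an orientation is admissible if it has no sources and no sinks. In the \emph{acyclic} variant it must also have no wheels. In either variant, let $F(G)$ be the vector space whose basis is the set of admissible orientations.

A \emph{forest} in $G$ is a set $B$ of edges containing no undirected cycle. An orientation $o$ of $G$ induces an orientation $o/B$ of the contracted graph $G/B$. Define
$$
s_B:F(G/B)\lon F(G)
$$
by sending $\omega$ to the sum of all admissible $o$ with $o/B=\omega$.

\subsubsection{\bf Lemma}\label{functor}
{\em Let $B$ be a forest in $G$ and let $o$ be an orientation of $G$.
\begin{itemize}
\item[(i)] If $o$ has no sources or sinks, then neither has $o/B$.
\item[(ii)] If $o/B$ has no wheels, then neither has $o$.
\item[(iii)] For $B'\subset B$ one has $s_B=s_{B'}\circ s_{B\setminus B'}$.
\end{itemize}}

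\begin{proof}
For (i), contract one edge $u\to v$ at a time. The vertex $u$ has an incoming half-edge and $v$ has an outgoing one, and neither of these belongs to the contracted edge.

For (ii), a wheel of $o$ cannot lie inside $B$, so it maps to a non-trivial closed directed walk in $G/B$.

By (i) and (ii), if $o$ and $o/B$ are admissible, then so is $o/B'$. This gives (iii).
\end{proof}

\subsection{The multi-directed extension}
Let $\cQ$ be of tree type and let $-1\leq l\leq k$. We define $\cQ^{\lk}$ as \cite{Me1} does for Lie bialgebras. Its generators are those of $\cQ$ with $k$ extra directions placed on each leg, so that each extra direction has at least one incoming and one outgoing leg. They are composed freely along graphs with no wheels in the directions $0,\ldots,l$, where $0$ is the basic direction. The differential is that of $\cQ$, summed over all extra directions on the new edge for which both new corollas are generators.

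Fix a set $I$ of legs with multi-directions $\fs$. For a directed graph $\Ga$ with legs $I$, put
$$
\Phi(\Ga):=F_1(\Ga)\ot\cdots\ot F_k(\Ga).
$$
Here $F_\tau(\Ga)$ is the space $F$ of the underlying graph of $\Ga$, with the legs directed according to the $\tau$-th component of $\fs$. We use the acyclic variant for $\tau\leq l$ and the unrestricted variant for $\tau>l$. Write $\Ga\langle E\rangle$ for the space of decorations of the vertices of $\Ga$ by $E$. Then
\begin{equation}\label{complex}
\cQ^{\lk}(I,\fs)=\bigoplus_{\Ga}\big(\Ga\langle E\rangle\ot\Phi(\Ga)\big)_{\Aut\Ga}.
\end{equation}
The sum runs over isomorphism classes of directed graphs whose vertices are at least trivalent and are neither sources nor sinks. If $l\geq0$, these graphs have no wheels.

By Lemma \ref{functor}(ii), a term of the differential which creates an edge $e$ is the corresponding term for $\cQ$ tensored with $s_e^{\ot k}$. Lemma \ref{functor}(iii) then shows that $\delta^2=0$.

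The quotient of $\cQ^{\lk}$ by the differential ideal generated by the generators of positive excess is $H_0(\cQ^{\lk})$. Hence \emph{the projection onto this quotient is a quasi-isomorphism if and only if $H_i(\cQ^{\lk})=0$ for all $i>0$}. For $\cQ=\HoLB_{c,d}$ the quotient is by definition $\LB_{c,d}^{\lk}$.

For an operad $\cP$ all connected graphs are trees, so $l$ plays no role as long as $l\geq0$. We denote the resulting multi-oriented operads by $\cP_\infty^{(k+1)}$ and $\cP^{(k+1)}:=H_0(\cP_\infty^{(k+1)})$.

\subsection{Strings}
Let $X$ and $Y$ be disjoint finite sets, not both empty. Let $\Pi(X,Y)$ be the set of ordered partitions $(B_1,\ldots,B_r)$ of $X\sqcup Y$ into non-empty blocks such that
$$
\text{no element of $Y$ lies in a strictly earlier block than an element of $X$.}
$$
Merging adjacent blocks preserves this condition. We write $\sigma\leq\pi$ if $\sigma$ is obtained from $\pi$ by such mergers.

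The \emph{string} of a partition is the directed tree
$$
\lon v_1\lon v_2\lon\cdots\lon v_r\lon
$$
with an \emph{entry} leg at $v_1$ and an \emph{exit} leg at $v_r$. The elements of $B_i\cap X$ are attached to $v_i$ as side inputs, and those of $B_i\cap Y$ as side outputs.

Let $\Str(X,Y)$ be the span of the $E$-decorated strings of all partitions in $\Pi(X,Y)$. This set of strings is closed under contraction of edges. So $\Str(X,Y)$ is a quotient complex of a component of $\cQ$, and its differential splits one block into two.

\subsubsection{\bf Definition}
A dg prop of tree type satisfies the \emph{string condition} if $H_i(\Str(X,Y))=0$ for all $X$, $Y$ and all $i>0$.

\bigskip

{\Large
\section{\bf Orientations under deletion and contraction of edges}
}

\subsection{An exact sequence}
Everything in this section holds in both variants of admissibility. In the unrestricted variant, ignore all conditions on wheels and directed paths.

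Let $f$ be an edge of $G$ with distinct ends $u$ and $v$. Let $G\setminus f$ be the graph obtained by erasing $f$ together with its two half-edges. Fix a reference direction on $f$. Put $\epsilon(o)=1$ if the orientation $o$ agrees with it, and $\epsilon(o)=-1$ otherwise. Define $\partial_f:F(G)\to F(G\setminus f)$ by
$$
\partial_f(o)=
\begin{cases}
\epsilon(o)\,o|_{G\setminus f} & \text{if $o|_{G\setminus f}$ is admissible},\\
0 & \text{otherwise}.
\end{cases}
$$

\subsubsection{\bf Lemma}\label{delcon}
{\em Suppose that each of $u$ and $v$ has a half-edge not belonging to $f$. Then the sequence
$$
0\lon F(G/f)\stackrel{s_f}{\lon}F(G)\stackrel{\partial_f}{\lon}F(G\setminus f)\lon 0
$$
is exact. If $g\neq f$ is an edge such that $\{f,g\}$ is a forest, then $\partial_f s_g=s_g\partial_f$.}

\begin{proof}
The sequence is a direct sum over the orientations $\omega$ of the edges other than $f$. Regard $\omega$ as an orientation of $G\setminus f$. If it has a wheel, or a source or sink other than $u$ and $v$, then all three summands vanish. Otherwise there are two cases.

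Suppose first that neither $u$ nor $v$ is a source or a sink of $\omega$. Then $\omega$ is admissible on $G\setminus f$. If no directed path joins $u$ and $v$, then $\omega$ is admissible on $G/f$ and both directions of $f$ are allowed. The summand is $\K\to\K^2\to\K$, with maps $1\mapsto(1,1)$ and $(a,b)\mapsto a-b$. If such a path exists, then $\omega$ has a wheel on $G/f$ and exactly one direction of $f$ is allowed. The summand is $0\to\K\to\K$, and its second map is $\pm1$.

Suppose next that $u$ is a source of $\omega$; the remaining possibilities are symmetric. Then $\omega$ is not admissible on $G\setminus f$, and $f$ must point towards $u$. By hypothesis, $u$ has an outgoing half-edge in $G\setminus f$. So this extension is admissible exactly when $v$ is not a source of $\omega$ and there is no directed path from $u$ to $v$. No directed path ends at $u$, so these are also the conditions for $\omega$ to be admissible on $G/f$. The summand is therefore either zero or $\K\stackrel{\sim}{\to}\K\to0$. This proves exactness.

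Now let $o'$ be an admissible orientation of $G/g$. Both $\partial_f s_g(o')$ and $s_g\partial_f(o')$ are combinations of admissible orientations $\omega$ of $G\setminus f$ which agree with $o'$ away from $g$. We check that every such $\omega$ has coefficient $\epsilon(o')$ in both.

Extend $\omega$ to $G$ by directing $f$ as in $o'$. The result has no sources or sinks, and it has no wheels by Lemma \ref{functor}(ii). So it is admissible, which gives the first coefficient. The restriction of $o'$ to $(G/g)\setminus f$ has no wheels. It equals $\omega/g$, so it has no sources or sinks by Lemma \ref{functor}(i). So it is admissible too, which gives the second coefficient.
\end{proof}

\subsection{Free functors on posets}
Let $\Pi$ be a finite poset. We consider covariant functors from $\Pi$ to finite-dimensional vector spaces. For $\pi\in\Pi$, let $\mathsf P_\pi$ be the functor with $\mathsf P_\pi(\sigma)=\K$ for $\sigma\geq\pi$, with identity maps between these spaces, and with $\mathsf P_\pi(\sigma)=0$ otherwise. A functor is \emph{free} if it is a direct sum of functors $\mathsf P_\pi$.

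Since $\operatorname{Hom}(\mathsf P_\pi,M)=M(\pi)$, any surjection onto a free functor splits. On the poset of subsets of a finite set one has $\mathsf P_S\ot\mathsf P_{S'}=\mathsf P_{S\cup S'}$, so on this poset tensor products of free functors are free.

\subsubsection{\bf Lemma}\label{local}
{\em A functor $M$ on $\Pi$ is free if its restriction to $\{\sigma:\sigma\leq\pi\}$ is free for every $\pi\in\Pi$.}

\begin{proof}
For each $\pi$, choose a complement $N(\pi)$ in $M(\pi)$ to the sum of the images of the spaces $M(\sigma)$ with $\sigma<\pi$. The induced map $\bigoplus_\pi \mathsf P_\pi\ot N(\pi)\to M$ is surjective, by induction over $\Pi$.

In a free decomposition of the restriction of $M$ to $\{\sigma\leq\pi\}$, the multiplicity of $\mathsf P_\sigma$ must equal $\dim N(\sigma)$. Hence $\dim M(\pi)=\sum_{\sigma\leq\pi}\dim N(\sigma)$, and the map is bijective.
\end{proof}

\subsection{Sparse forests}
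Call a forest $A$ in $G$ \emph{sparse} if every vertex of $G$ has a half-edge which does not belong to an edge of $A$. This half-edge may be a leg. For $S\subset A$ put $G_S:=G/(A\setminus S)$. By Lemma \ref{functor}(iii), $S\mapsto F(G_S)$ is a functor on the poset of subsets of $A$.

\subsubsection{\bf Proposition}\label{free}
{\em If $A$ is a sparse forest, then $S\mapsto F(G_S)$ is free. Consequently $S\mapsto\Phi(G_S)$ is free, for any number of extra directions, any directions on the legs and any choice of variants.}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being trivial. Choose $f\in A$ and put $A'=A\setminus\{f\}$. Then $A'$ is a sparse forest in both $G/f$ and $G\setminus f$. By induction, the functors
$$
M(S):=F((G/f)_S),\qquad N(S):=F((G\setminus f)_S)\qquad (S\subset A')
$$
are free. Note that $M(S)=F(G_S)$.

Since $A$ is sparse, Lemma \ref{delcon} applies to the edge $f$ of every graph $G_{S\cup\{f\}}$. It gives an exact sequence of functors of $S\subset A'$,
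$$
0\lon M(S)\lon F(G_{S\cup\{f\}})\lon N(S)\lon0 .
$$
This sequence splits because $N$ is free. So $F(G_{S\cup\{f\}})\cong M(S)\oplus N(S)$ naturally in $S$, and $s_f$ is the inclusion of the first summand.

It follows that the functor on subsets of $A$ is a direct sum of one copy of $\mathsf P_{S_0}$ for each summand $\mathsf P_{S_0}$ of $M$, and one copy of $\mathsf P_{S_0\cup\{f\}}$ for each summand $\mathsf P_{S_0}$ of $N$. The statement about $\Phi$ follows by taking tensor products.
\end{proof}

\bigskip

{\Large
\section{\bf A resolution theorem in all genera}
}

\subsection{The criterion}
We now reduce the complex (\ref{complex}) to complexes in which only the edges of sparse forests are created.

\subsubsection{\bf Theorem}\label{criterion}
{\em Let $\cQ$ be a dg prop of tree type satisfying the string condition. Then $H_i(\cQ^{\lk})=0$ for all $0\leq l\leq k$ and all $i>0$.}

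\begin{proof}
Fix $(I,\fs)$ and fix the value of $\sum_v(\operatorname{valency}(v)-2)$, which $\delta$ preserves. Only finitely many graphs remain in (\ref{complex}), so the filtrations below are finite. It is therefore enough to prove the vanishing for the associated graded complexes. In Steps 1 and 2 all directions refer to the basic one, which has no wheels because $l\geq0$.

\smallskip

{\sc Step 1: thin trees.} This step is the argument of Kontsevich and Markl--Voronov \cite{MaVo}. Call an edge \emph{thin} if it is the only output of its initial vertex or the only input of its terminal vertex. Let $p(\Ga)$ be the number of directed paths from input legs to output legs of $\Ga$.

Every pair consisting of an input and an output of one vertex lies on such a path. So splitting a vertex preserves $p$ if the new edge is thin, and decreases $p$ otherwise. We filter by $p$. The associated graded differential creates only thin edges.

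Contracting a thin edge $e:u\to u'$ creates no wheels and does not affect the thinness of the other edges. To see this, suppose that $e$ is the only output of $u$; the other case is the mirror image. Then $e$ is the only directed path from $u$ to $u'$, and the merged vertex has the same outputs as $u'$. Moreover $u$ has at least two inputs. So no input of the merged vertex is the only input of its vertex, either before or after the contraction.

Thus contracting all thin edges of $\Ga$ gives a graph $R$ with no wheels and no thin edges. The graphs with a given $R$ are exactly those obtained by substituting into each vertex $v$ of $R$ a \emph{thin tree} $T_v$, that is, a tree all of whose edges are thin. Counting paths shows that a tree is thin if and only if each of its inputs is joined to each of its outputs by a directed path.

The associated graded complex is therefore $\bigoplus_R(\sC_R)_{\Aut R}$, where
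$$
\sC_R=\bigoplus_{(T_v)}\Big(\bigotimes_v T_v\langle E\rangle\Big)\ot\Phi\big(R(T_v)\big).
$$
Here the legs of $T_v$ are labelled by the half-edges of $R$ at $v$, and $R(T_v)$ is the result of all the substitutions. Taking coinvariants of a finite group is exact, so it suffices to treat $\sC_R$.

\smallskip

{\sc Step 2: cutting thin trees into strings.} Choose a total order on the half-edges of $R$. Let $T$ be one of the trees $T_v$, with set of inputs $U$ and set of outputs $V$.

Each edge of $T$ divides the legs into an initial side and a terminal side. Since $T$ is thin, the initial side contains only inputs or the terminal side contains only outputs. At most one edge has both properties; it separates $U$ from $V$, and we call it \emph{central}. Every other edge is recorded by a proper subset of $U$ or of $V$ with at least two elements, which we call its \emph{cluster}. Any two clusters are nested or disjoint.

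For each leg $a$ other than $\min U$ and $\min V$, let $S(a)$ be the largest cluster with minimum $a$. If there is none, put $S(a)=\{a\}$. Splitting a vertex retains all clusters, so the sets $S(a)$ can only grow. Filter $\sC_R$ by the sum of the numbers $|S(a)|$ over all trees $T_v$. The associated graded complex is a direct sum over the possible families of sets $S(a)$. Fix one family, and call an edge \emph{frozen} if its cluster is one of the sets $S(a)$.

Consider an edge which is not frozen. If its cluster has minimum $a\notin\{\min U,\min V\}$, then the cluster is a proper subset of $S(a)$. The edge then lies on the path between the leg $a$ and the frozen edge $S(a)$. Otherwise the edge is central or its cluster contains $\min U$ or $\min V$, and it lies on the path from $\min U$ to $\min V$. Hence cutting the frozen edges breaks $T$ into strings of the following kinds.
\begin{itemize}
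\item For each $a\in U\setminus\{\min U\}$ with $|S(a)|\geq2$, there is a string with entry $a$ and exit $S(a)$. Its side inputs correspond to the maximal sets $S(b)\subsetneq S(a)$, and it has no side outputs.
\item For each $a\in V\setminus\{\min V\}$ with $|S(a)|\geq2$, there is the mirror image of such a string.
\item There is one string with entry $\min U$ and exit $\min V$. Its side legs correspond to the maximal sets $S(a)$. Since $T$ is thin, no side output is attached strictly earlier than a side input.
\end{itemize}
Conversely, any choice of strings with these entries, exits and side legs, subject to the last condition, assembles into a thin tree with the given sets $S(a)$.

Each summand of the associated graded complex thus has the following form. There is a fixed graph $R'$, obtained by contracting all the edges of the strings. At each vertex $w$ of $R'$ an entry and an exit are specified; the other inputs form a set $X_w$ and the other outputs form a set $Y_w$. Put $\Pi=\prod_w\Pi(X_w,Y_w)$. For $\pi\in\Pi$, let $\Ga_\pi$ be the result of substituting the corresponding strings into $R'$. The summand is
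\begin{equation}\label{stringpiece}
\bigoplus_{\pi\in\Pi}\Ga_\pi\langle E\rangle\ot\Phi(\Ga_\pi).
\end{equation}
Its differential is that of $\bigotimes_w\Str(X_w,Y_w)$, with each term tensored with the corresponding map of the functor $\pi\mapsto\Phi(\Ga_\pi)$.

\smallskip

{\sc Step 3: removing the coefficients.} Let $A_\pi$ be the set of edges of $\Ga_\pi$ which belong to the strings. It is a disjoint union of paths, hence a forest. It is sparse, because blocks are non-empty and so every vertex has a side half-edge.

The interval $\{\sigma\leq\pi\}$ is the poset of subsets $S\subset A_\pi$, with $\Ga_\sigma=(\Ga_\pi)_S$. By Proposition \ref{free}, the functor $\sigma\mapsto\Phi(\Ga_\sigma)$ is free on this interval. By Lemma \ref{local}, it is free on all of $\Pi$.

Decompose it into functors $\mathsf P_\pi$. Then (\ref{stringpiece}) becomes a direct sum of complexes
$$
\bigoplus_{\sigma\geq\pi}\Ga_\sigma\langle E\rangle\;\cong\;\bigotimes_w\ \bigotimes_{B\text{ a block of }\pi_w}\Str(B\cap X_w,\,B\cap Y_w).
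$$
The isomorphism holds because the blocks of $\pi$ can be refined independently. By the string condition and the K\"unneth formula, these complexes have no cohomology of positive excess.
\end{proof}

\bigskip

{\Large
\section{\bf Multi-oriented resolutions of some classical operads and props}
}

\subsection{Operads with the PBW property}
Let $\cP$ be a quadratic operad with Koszul dual $\cP^!$. The spaces $\partial\cP^!(X):=\cP^!(X\sqcup\{*\})$ form a twisted associative algebra under composition at the input $*$.

For $\cQ=\cP_\infty$ the complex $\Str(X,Y)$ vanishes if $Y\neq\emptyset$. Up to suspension, $\Str(X,\emptyset)$ is dual to the $X$-component of the bar complex of $\partial\cP^!$. Its excess is the weight minus the number of tensor factors. So the string condition says precisely that $\partial\cP^!$ is a Koszul twisted associative algebra generated in weight one.

For a Koszul operad $\cP$, Khoroshkin \cite[Theorem 4.1]{Kh1} proved that this condition is equivalent to the PBW property of the associative universal enveloping algebras of $\cP$-algebras.

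\subsubsection{\bf Corollary}\label{operads}
{\em Suppose that $\partial\cP^!$ is Koszul and generated in weight one. Then $\cP_\infty^{(k+1)}\to\cP^{(k+1)}$ is a quasi-isomorphism for every $k\geq0$. This applies to every Koszul operad with the PBW property, and in particular to $\Lie$, $\Ass$ and $\Com$.}

\begin{proof}
Apply Theorem \ref{criterion}. The three examples can be checked directly. The twisted algebras $\partial\Com$, $\partial\Ass$ and $\partial\Lie$ are the multilinear parts of $S(W)$, $T(W)\ot T(W)^{op}$ and $T(W)$, and these algebras are Koszul.
\end{proof}

\subsubsection{\bf Remark}
Our $\Ass_\infty^{(k+1)}$ is the operad called $\mathcal{A}sbig_\infty^{(k+1)}$ in \cite{Me1}. The theorem on associative algebras there is stated for a smaller object. That object keeps only the corollas whose inputs carry a lexicographically non-decreasing sequence of words of extra directions.

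We avoid this reduction, because for $k\geq2$ the truncated derivation does not square to zero. Write the words in letters $0<1$, take $k=2$, and consider a corolla with inputs $01,01,10,10$; for larger $k$, append zeros. Take the tree $(x_1(x_2x_3))x_4$, with $11$ on the output of $x_2x_3$ and $01$ on the other edge. It arises twice in $\delta^2$, and exactly one of the two terms passes through a discarded corolla, the one with inputs $01,11,10$. For $k\geq2$, Corollary \ref{operads} provides a replacement for that theorem.

\subsection{Lie bialgebras and infinitesimal bialgebras}
Let $\mathcal{IB}_\infty$ be the minimal resolution of the prop of infinitesimal bialgebras \cite{MaVo}. It is of tree type, and its generators are planar corollas spanning $E(m,n)=\K[\bS_m]\ot\K[\bS_n]$, of excess $m+n-3$.

\subsubsection{\bf Corollary}\label{bialgebras}
{\em The dg props $\HoLB_{c,d}$ and $\mathcal{IB}_\infty$ satisfy the string condition. Hence for all $0\leq l\leq k$ the cohomology of $\HoLB_{c,d}^{\lk}$ and of $\mathcal{IB}_\infty^{\lk}$ is concentrated in excess zero.}

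\begin{proof}
If $X$ or $Y$ is empty, then up to suspension and reversal of arrows $\Str(X,Y)$ is a string complex of $\Lie_\infty$ or of $\Ass_\infty$. These were treated in Corollary \ref{operads}.

Suppose that both sets are non-empty. A partition in $\Pi(X,Y)$ has at most one \emph{mixed} block, meaning a block which meets both $X$ and $Y$. The strings with no mixed block span a subcomplex. The part of $\delta$ from the remaining strings to this subcomplex splits the mixed block into its $X$-part followed by its $Y$-part. It is given by the components
$$
E(m,n)\lon E(m,1)\ot E(1,n),\qquad m,n\geq2,
$$
of $\delta$ along the tree which first merges all the inputs and then produces all the outputs. For both props these components are isomorphisms. So $\Str(X,Y)$ is the cone of an isomorphism and is acyclic. The last assertion follows from Theorem \ref{criterion}.
\end{proof}

This proves the ``if'' part of the Main Theorem.

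\subsection{Operads with a quadratic Gr\"obner basis}
Let $\cP$ be a binary quadratic operad such that $\cP^!$ has a quadratic Gr\"obner basis \cite{DK,H}; such an operad is Koszul. The \emph{normal} shuffle tree monomials form a basis of $\cP^!$, and every other monomial is a combination of smaller normal ones. A monomial is normal if and only if all its two-vertex submonomials are normal.

A \emph{tripod} is a monomial with four vertices, one of which is adjacent to the other three.

\subsubsection{\bf Theorem}\label{tripods}
{\em (i) If no tripod is normal in $\cP^!$, then $\cP_\infty^{(k+1)}\to\cP^{(k+1)}$ is a quasi-isomorphism for every $k\geq0$.

(ii) If the relations of $\cP^!$ are spanned by monomials and some tripod is normal, then this map is not a quasi-isomorphism for any $k\geq1$.}

\begin{proof}
We use Hoffbeck's filtration \cite{H}. For a monomial $t$, let $A(t)$ be the set of edges whose two-vertex submonomial is normal. Up to suspension, $\cP_\infty$ is dual to the bar complex of $\cP^!$. It therefore has a basis of pairs $(t,S)$ with $S\subset A(t)$. Such a pair stands for the tree $t_S=t/(A(t)\setminus S)$, decorated by the duals of the contracted normal monomials. Its excess is $|A(t)\setminus S|$.

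Filter by the order on $t$. The associated graded differential adds one edge to $S$, with coefficient $\pm1$. So the associated graded complex of $\cP_\infty^{(k+1)}$ is the direct sum over $t$ of the complexes
\begin{equation}\label{cube}
\bigoplus_{S\subset A(t)}\Phi(t_S).
\end{equation}

(i) If all three half-edges at a vertex belonged to edges of $A(t)$, then $t$ would contain a normal tripod. So $A(t)$ is sparse, and $S\mapsto\Phi(t_S)$ is free by Proposition \ref{free}. A summand $\mathsf P_{S_0}$ with $S_0\neq A(t)$ contributes an acyclic complex: adding a fixed edge of $A(t)\setminus S_0$ exhibits it as the cone of an isomorphism. A summand $\mathsf P_{A(t)}$ contributes only in excess zero.

(ii) For monomial relations the differential preserves $t$, so (\ref{cube}) is a direct summand of $\cP_\infty^{(k+1)}$ itself. Let $t$ be a normal tripod. Each of its three outer vertices carries two legs, counting the root as a leg. In the first extra direction, make one leg at each outer vertex incoming and the other outgoing. Let the other extra directions agree with the basic one on all legs. Each of them then has exactly one admissible orientation on every $t_S$.

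If $S\neq A(t)$, all $2^{|S|}$ orientations of $t_S$ are admissible in the first extra direction. If $S=A(t)$, the central vertex excludes two of the eight orientations. So (\ref{cube}) has dimensions $6,12,6,1$ in excess $0,1,2,3$. Its Euler characteristic is $-1$, so it has cohomology in odd excess.
\end{proof}

\subsubsection{\bf Example}
Let $\cP$ be the operad of commutative algebras with $(xy)z=0$. Then $\cP^!$ is a free operad, so $\cP$ is Koszul and every tripod is normal. Hence $\cP_\infty^{(k+1)}$ is not a resolution of $\cP^{(k+1)}$ for any $k\geq1$.

\bigskip

{\Large
\section{\bf Wheels in all directions}
}

\subsection{The case $l=-1$}
It remains to prove the ``only if'' part of the Main Theorem. For $k=0$ the appearance of extra cohomology was discovered by Merkulov \cite[\S 4]{Me2}, and the cocycle used below for odd $c+d$ follows his example. We give the verification for both parities.

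\subsubsection{\bf Proposition}
{\em For all $c,d\in\Z$ and $k\geq0$ one has $H_1(\HoLB_{c,d}^{0\uparrow k+1})\neq0$.}

\begin{proof}
Let all extra directions on the legs agree with the basic one, and use the description (\ref{complex}). Define $\iota:\HoLB_{c,d}^{0\uparrow1}\to\HoLB_{c,d}^{0\uparrow k+1}$ by summing over all admissible $k$-tuples of orientations. It is a chain map by Lemma \ref{functor}(i). Taking the coefficient of the tuple in which every orientation is the basic one is also a chain map, and it is left inverse to $\iota$. So we may assume that $k=0$.

Fix the legs and the genus of a connected graph. Up to a degree shift and signs attached to the legs, the resulting summand of $\HoLB_{c,d}^{0\uparrow1}$ is the usual complex of directed graphs without sources and sinks (cf.\ \cite{MW}). It depends only on the parity of $c+d$. The vertices are odd if $c+d$ is even, and the edges are odd if $c+d$ is odd.

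\smallskip

{\sc The case of odd $c+d$.} Order the edges, and let $\delta$ place the new edge last. Consider three vertices in a row, each carrying a loop, and no legs. Call this graph $\Ga_{\alpha\beta}$, where $\alpha,\beta\in\{in,out\}$ are the directions of the two bridges as seen from the middle vertex. Order its edges as follows: first outer loop, its bridge, second outer loop, its bridge, middle loop. These graphs have excess one. They are non-zero, since their automorphisms permute the edges evenly.

Only the middle vertex can be split. A splitting which separates the two halves of its loop creates a double edge. If the two edges are parallel, the graph vanishes. If they are antiparallel, the two such terms differ by a transposition of edges and cancel.

The other splittings give graphs $Y_{\alpha\beta\gamma}$, in which a central vertex is joined by three bridges to three vertices with loops. Here $\alpha,\beta,\gamma$ are not all equal, and $Y_{\alpha\beta\gamma}$ is symmetric in its indices. Thus
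$$
\delta\Ga_{in,in}=Y_{in,in,out},\qquad \delta\Ga_{out,out}=Y_{in,out,out},\qquad \delta\Ga_{in,out}=Y_{in,in,out}+Y_{in,out,out}.
$$
So $\Ga_{in,out}-\Ga_{in,in}-\Ga_{out,out}$ is a cocycle. Contracting a bridge of $\Ga_{\alpha\beta}$ gives a vertex with two loops, and a graph with such a vertex vanishes. Hence the cocycle is not exact.

\smallskip

{\sc The case of even $c+d$.} Take $c=d=1$, and write graphs as tensor expressions. Denote the antisymmetric bracket by $\mu(x,y)=[x,y]$ and the antisymmetric cobracket by $\Delta x=x'\ot x''$. Normalize the corollas $\lambda\in E(1,3)$ and $\kappa\in E(2,2)$ so that
\begin{align*}
\delta\lambda(x,y,z)&=[x,[y,z]]-[[x,y],z]-[y,[x,z]],\\
\delta\kappa(x,y)&=\Delta[x,y]-[x,y']\ot y''-y'\ot[x,y'']+[y,x']\ot x''+x'\ot[y,x''].
\end{align*}
Let $\tr_r$ denote gluing the last output to the input $r$. Put
$$
D=\mu\Delta,\qquad \theta(x)=\tr_r[x,r],\qquad \xi=\tr_r(r'\ot r'').
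$$
Consider the following connected graphs of genus two and excess one, with one input $x$ and no outputs:
\begin{gather*}
\Ga_1=\tr_r\lambda(x,r',r''),\qquad \Ga_2=\tr_r\mu\kappa(x,r),\\
\Ga_3=\tr_r\lambda(x,\xi,r),\qquad \Ga_4=\tr_r\lambda(x',x'',r),\qquad \Ga_5=\tr_r(\theta\ot1)\kappa(x,r).
\end{gather*}
They are pairwise non-isomorphic. They are also non-zero, since their only non-trivial automorphisms interchange two parallel edges and act by $(-1)^2=1$.

Antisymmetry of $\Delta$ gives $\tr(\ad_{x'}\ad_{x''})=0$ and $\theta(x')\theta(x'')=0$. Using these identities and the cyclicity of the trace, we find
\begin{gather*}
\delta\Ga_1=\delta\Ga_2=\tr(\ad_x D)-2\tr_r[[x,r'],r''],\\
\delta\Ga_3=-\theta([x,\xi]),\qquad \delta\Ga_4=-\theta(Dx),\qquad \delta\Ga_5=-\theta([x,\xi])-\theta(Dx).
\end{gather*}
So $\Ga_1-\Ga_2$ and $\Ga_5-\Ga_3-\Ga_4$ are linearly independent cocycles. The part of excess two of this summand is spanned by a single graph, one vertex with two loops and one input. The coboundaries of excess one therefore span a space of dimension at most one, and $H_1\neq0$.
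\end{proof}

Together with Corollary \ref{bialgebras}, this proves Theorem \ref{main}.

\bigskip

\end{document}
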